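\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
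\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{exam}[lemm]{Example}

\title[Stability conditions and Albanese fibers]{Stability conditions and the fibers of the Albanese morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a numerical stability condition on any smooth projective variety can be recovered from its central charge and its restrictions to the fibers of the Albanese morphism. If these fibers have dimension at most two, it follows that a geometric stability condition is determined by its central charge and the phase of points. The bound two is optimal: on $\PP^3$, infinitely many geometric stability conditions share these data.
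\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A Bridgeland stability condition \cite{Bri07} has a linear part, the central charge, and a categorical part, the slicing. Locally on the stability manifold, the first determines the second. Stability conditions are now known to exist on all projective varieties \cite{Li26,LLL}, and one would like to know when the same is true globally. Even shifts preserve the central charge, so one also has to prescribe the phase of points.

With this normalization, uniqueness holds on curves of positive genus \cite{Bri07,Mac07}, for geometric stability conditions on surfaces \cite{Bri08,Dell}, and on abelian threefolds of Picard rank one \cite{FLZ}. There are two kinds of results in arbitrary dimension. Li, Macr\`i, Perry, Stellari, and Zhao proved uniqueness on products of curves of positive genus \cite[Theorem~1.1]{LMPSZ}. Li proved it on any variety, but only among the stability conditions that satisfy the phase inequalities $\sigma\lessapprox\sigma\otimes\cO(H)\lesssim\sigma[1]$ for a very ample divisor $H$ \cite[Corollary~6.13]{Li25}; see \cite[Lemma~3.28]{LLL} for projective schemes. On the other hand, the space of geometric stability conditions on a threefold can be disconnected \cite{OY}.

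This paper extends the theorem of \cite{LMPSZ} to all varieties whose Albanese fibers have dimension at most two, and shows that two cannot be replaced by any larger number. We assume neither phase inequalities nor the support property on the full numerical Grothendieck group, and the characteristic is arbitrary.

\subsection{Main results}

Let $X$ be a smooth projective variety over an algebraically closed field $k$. Let $v\colon\rK_0(X)\to\Lambda$ be a homomorphism to a finite rank lattice which is \emph{numerical}, i.e.\ vanishes on the kernel of the Euler form. Stability conditions with respect to some such pair $(\Lambda,v)$ are called numerical as well. A numerical stability condition $\sigma=(Z,\cP)$ is \emph{geometric} if the skyscraper sheaves $k(x)$ are all stable and have a common phase. On the set of geometric stability conditions, consider the map
\begin{equation}\label{eq:map}
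\Stab^{\mathrm{geo}}_{(\Lambda,v)}(\Db(X))\longrightarrow\Hom(\Lambda,\CC)\times\R,
\qquad \sigma\longmapsto\bigl(Z,\phi_\sigma(k(x))\bigr).
\end{equation}

\begin{theo}\label{thm:main}
If every fiber of the Albanese morphism of $X$ has dimension at most $2$, then the map \eqref{eq:map} is injective for every numerical $(\Lambda,v)$.
\end{theo}

When the Albanese morphism is finite, all numerical stability conditions are geometric (\cite[Theorem~1.1]{FLZ}, see also \cite[Section~1.1]{LMPSZ}), so we get injectivity on the whole stability manifold. This case contains \cite[Theorem~1.1]{LMPSZ}, as well as abelian varieties and their smooth subvarieties. The theorem also applies to every threefold with nonconstant Albanese morphism.

Automorphisms and twists by line bundles permute the skyscraper sheaves, which gives the following consequence.

\begin{coro}
Let $X$ be as in Theorem~\ref{thm:main}, let $h$ be an automorphism of $X$, and let $L$ be a line bundle. A geometric stability condition is fixed by $h_*(-\otimes L)$ if and only if its central charge is. In particular, numerically trivial line bundles fix all geometric stability conditions.
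\end{coro}

The main step is a reconstruction theorem which needs no hypothesis on $X$. Write $\Db_Y(X)$ for the category of complexes supported set-theoretically on a closed subset $Y$.

\begin{theo}\label{thm:fibers}
Let $a\colon X\to A$ be a morphism from a smooth projective variety to an abelian variety. Let $\sigma_1=(Z,\cP_1)$ and $\sigma_2=(Z,\cP_2)$ be numerical stability conditions on $\Db(X)$ with the same central charge. If
\[
\cP_1(\phi)\cap\Db_{a^{-1}(y)}(X)=\cP_2(\phi)\cap\Db_{a^{-1}(y)}(X)
\]
for all $y\in A$ and $\phi\in\R$, then $\sigma_1=\sigma_2$.
\end{theo}

For a morphism to a curve of positive genus, this is \cite[Proposition~3.5]{LMPSZ}. Our proof rests on that case, which also appears in the study of fibered surfaces in \cite{DV}.

The last result shows that the bound in Theorem~\ref{thm:main} is sharp, in every dimension $\geq3$.

\begin{theo}\label{thm:sharp}
Let $d\geq3$.
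\begin{enumerate}
\item\label{sharp1} For $X=\PP^d$ and $\Lambda=\rK_0(\PP^d)$, the map \eqref{eq:map} has an infinite fiber.
\item\label{sharp2} Let $C$ be a smooth projective curve of positive genus and let $r\geq1$. For every $N$, there are $N$ distinct geometric stability conditions on $\PP^d\times C^r$ with the same central charge and the same phase of points.
\end{enumerate}
\end{theo}

Individual varieties with larger Albanese fibers may still satisfy uniqueness. Theorem~\ref{thm:precise} gives a criterion for this, which covers for instance all iterated smooth fibrations in curves of positive genus. We do not describe the image of \eqref{eq:map}.

\subsection{Outline of the proofs}

The argument of \cite{LMPSZ} over a curve uses that the fibers are divisors, and a simple abelian variety of dimension $\geq2$ has no nonconstant map to a curve. We therefore create such maps on an auxiliary space. Choose a power $T=C^r$ of a curve with a surjection $s\colon T\to A$. If $\sigma$ has rational central charge, Liu's construction \cite{Liu} gives a stability condition $\sigma_T$ on $X\times T$. For every $m\geq1$, the subset
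\begin{equation}\label{eq:Gamma}
\Gamma_m\coloneqq\{(x,t)\in X\times T\mid a(x)=m\cdot s(t)\}
\end{equation}
is a fiber of a morphism to $A$, so $\sigma_T$ restricts to it by \cite{LMPSZ}. It has $r$ projections to $C$, whose joint fibers are fibers of $a$. The case of curves thus shows that $\sigma_{1,T}$ and $\sigma_{2,T}$ agree on $\Gamma_m$.

It remains to recover $\sigma$ from these restrictions. We construct functors $\Psi_m\colon\Db(X)\to\Db_{\Gamma_m}(X\times T)$ such that the extremal phases of $\Psi_m(E)$ tend to those of $E$ as $m$ becomes divisible. We need this only for one object at a time, which is why no further support property is required. The estimates for $\sigma_T$ are in Section~\ref{sec:products}, and the limit is taken in Section~\ref{sec:reconstruction}. Multiplication maps were used in a similar asymptotic way, for a different purpose, in \cite{BMS}.

In Section~\ref{sec:geometric} we deduce Theorem~\ref{thm:main} by adapting Bridgeland's argument for surfaces \cite[Section~10]{Bri08} to categories with two-dimensional support. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp} using exceptional collections.

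\subsection{Conventions}

We work over an algebraically closed field $k$. Varieties are integral, points are closed, and functors are derived. Throughout, $X$ is a smooth projective variety. The projections from a product $X\times S$ to $X$ and $S$ are denoted by $p$ and $q$.

\section{Preliminaries on stability conditions}

This section collects the results that we quote from the literature, followed by two elementary lemmas. Our definitions are those of \cite[Section~2]{LMPSZ}; in particular, stability conditions satisfy the support property with respect to their lattice.

\subsection{Rational stability conditions}\label{subsec:rational}

We view the central charge of a numerical stability condition $\sigma=(Z,\cP)$ as a homomorphism on $\rK_0(X)$, and usually omit the lattice. One can always take $\Lambda$ to be the image of $Z$ \cite[Remarks~2.8 and~2.9]{LMPSZ}, so two stability conditions with equal central charges lie in a common stability manifold.

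We write $\phi^\pm_\sigma(E)$ for the largest and smallest phases of the Harder--Narasimhan (HN) factors of $E\neq0$. The categories $\cP(\phi)$ have finite length. For an interval $I$, the category $\cP(I)$ is closed under extensions and direct summands.

A numerical stability condition is \emph{rational} if $Z$ takes values in $\Q(i)$. By Bridgeland's deformation theorem, the rational ones are dense. Call $\theta\in\R$ \emph{admissible} if some $u_\theta\in\Q(i)^\times$ has argument $-\pi\theta$. Admissible numbers are dense in $\R$. If $\sigma$ is rational and $\theta$ is admissible, the rotation
\[
\sigma^\theta\coloneqq\bigl(u_\theta Z,\ \cP(-+\theta)\bigr)
\]
is rational, so its heart $\cP((\theta,\theta+1])$ is noetherian \cite[Lemma~12.12]{BLMNPS}. The following theorem therefore applies to it.

\begin{theo}[{\cite[Theorem~2.6.1]{AP}, \cite[Theorem~3.3.6 and Proposition~2.3.7]{Pol}}]\label{thm:AP}
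Let $\cA\subset\Db(X)$ be the noetherian heart of a bounded t-structure, and let $M$ be an ample line bundle on a smooth projective variety $S$. Then
\[
\cA_S\coloneqq\{G\in\Db(X\times S)\mid p_*(G\otimes q^*M^{l})\in\cA\text{ for }l\gg0\}
\]
is the heart of a bounded t-structure. It contains every $G$ whose restrictions to all fibers of $q$ lie in $\cA$.
\end{theo}

The last assertion combines the open heart property with the locality of the t-structure over $S$.

\subsection{Comparing and restricting stability conditions}

\begin{lemm}[{\cite[Lemma~2.15]{LMPSZ}}]\label{lem:compare}
Two pre-stability conditions $(Z,\cP_1)$ and $(Z,\cP_2)$ on a triangulated category are equal if $\cP_2((0,1])\subset\cP_1((-1,2])$.
\end{lemm}

\begin{defi}
Let $Y\subset X$ be closed. A stability condition on $X$ \emph{restricts to $Y$} if the HN factors of every object of $\Db_Y(X)$ lie in $\Db_Y(X)$. It then induces a stability condition on $\Db_Y(X)$. Two stability conditions \emph{agree on $Y$} if they have the same semistable objects of each phase in $\Db_Y(X)$.
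\end{defi}

If $\sigma_1$ and $\sigma_2$ restrict to $Y$ and agree on $Y$, then $\phi^\pm_{\sigma_1}=\phi^\pm_{\sigma_2}$ on $\Db_Y(X)$.

\begin{theo}[{\cite[Theorem~2.23, Lemma~3.3, Propositions~3.1 and~3.5]{LMPSZ}}]\label{thm:LMPSZ}
Let $a\colon X\to A$ be a morphism to an abelian variety, and let $f\colon X\to C$ be a morphism to a smooth projective curve of positive genus. Let $\sigma,\sigma_1,\sigma_2$ be numerical stability conditions which restrict to a closed subset $Y\subset X$.
\begin{enumerate}
\item\label{L:inv} Tensoring by $a^*P$ preserves $\sigma$, for every $P\in\Pic^0(A)$.
\item\label{L:supp} If $E\otimes a^*P\cong E$ for all $P\in\Pic^0(A)$, then $a(\Supp E)$ is finite.
\item\label{L:res} The stability condition $\sigma$ restricts to $Y\cap a^{-1}(y)$ for all $y\in A$, and to $Y\cap f^{-1}(c)$ for all $c\in C$.
\item\label{L:curve} If $\sigma_1$ and $\sigma_2$ have the same central charge and agree on $Y\cap f^{-1}(c)$ for all $c\in C$, then they agree on $Y$.
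\end{enumerate}
\end{theo}

\subsection{Two homological lemmas}

\begin{lemm}\label{lem:resolution}
Let $H$ be an ample line bundle on a smooth projective variety $S$ of dimension $n\geq1$, and let $l_0\in\Z$. Every coherent sheaf on $S$ is a direct summand in $\Db(S)$ of a complex in degrees $[-n,0]$ whose terms are finite sums of line bundles $H^{-l}$ with $l\geq l_0$.
\end{lemm}

\begin{proof}
Take a left resolution by such sums and discard the terms of degree less than $-n$. The resulting complex has cohomology only in degrees $-n$ and $0$. It splits because $\Ext^{n+1}$ vanishes between coherent sheaves on $S$.
\end{proof}

\begin{lemm}\label{lem:nilpotent}
Let $z$ be a nilpotent endomorphism of an object $G\neq0$ in a triangulated category with a bounded t-structure. If the lowest and highest degrees in which $G$ has cohomology are $m$ and $n$, then those of $\cone(z)$ are $m-1$ and $n$. Consequently, $\phi^-(\cone(z))=\phi^-(G)$ for every slicing.
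\end{lemm}

\begin{proof}
The cone lies in degrees $[m-1,n]$. Its cohomology at the two ends is the kernel of $H^m(z)$ and the cokernel of $H^n(z)$, and both are nonzero by nilpotence. For the last claim, apply this to all the hearts $\cP((\theta,\theta+1])$.
\end{proof}

\section{Stability conditions on products with curves}\label{sec:products}

Here we estimate phases for Liu's stability conditions. We first compute them for external products (Proposition~\ref{prop:product}), and then bound them for arbitrary objects by resolving the diagonal (Lemma~\ref{lem:diagonal}).

Fix a smooth projective curve $C$ of genus $g_C\geq1$ and a line bundle $\cO_C(1)$ of degree one. For $r\geq1$, put $T=C^r$ and $H=\cO_C(1)^{\boxtimes r}$. For $l\in\Z$, define $\alpha(l)\in(0,1)$ by $\cot(\pi\alpha(l))=l$. Then $\alpha$ is decreasing, $\alpha(l)\to0$ as $l\to+\infty$, and $\alpha(-l)=1-\alpha(l)$.

\begin{prop}\label{prop:product}
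To every rational stability condition $\sigma=(Z,\cP)$ on $X$ one can associate a rational stability condition $\sigma_T=(Z_T,\cP_T)$ on $X\times T$, with $Z_T$ depending only on $Z$, such that the following hold for all $t\in T$ and $\phi\in\R$.
\begin{enumerate}
\item\label{P:fiber} An object $G$ supported on $X\times\{t\}$ lies in $\cP_T(\phi)$ if and only if $p_*G\in\cP(\phi)$.
\item\label{P:stable} If $E$ is $\sigma$-stable, then $E\boxtimes k(t)$ is $\sigma_T$-stable.
\item\label{P:line} If $E\in\cP(\phi)$ and $l\in\Z$, then $E\boxtimes H^l\in\cP_T(\phi-r\alpha(l))$.
\end{enumerate}
\end{prop}

The stability condition $\sigma_T$ is due to Liu, and the three properties are the expected ones for a product. We verify them in the generality we need. By adding one factor at a time, it suffices to treat $T=C$.

\subsection{Liu's construction}

Let $\cA=\cP((0,1])$, and let $\cA_C$ be the heart of Theorem~\ref{thm:AP}. Since $Z$ is numerical, there are homomorphisms $\rho,\delta\colon\rK_0(X\times C)\to\Q(i)$ with
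\begin{equation}\label{eq:hilbert}
Z\bigl(p_*(G\otimes q^*N)\bigr)=\delta(G)+(\deg N+1-g_C)\,\rho(G)
\end{equation}
for every line bundle $N$ on $C$. Both are numerical, and $\Im\rho\geq0$ on $\cA_C$. Set
\[
Z_C\coloneqq\delta-i\rho .
\]
Let $\cT\subset\cA_C$ consist of the objects all of whose quotients $Q$ satisfy $\Im\rho(Q)=0$ or $\Im Z_C(Q)>0$. Let $\cF\subset\cA_C$ consist of the objects all of whose nonzero subobjects $F$ satisfy $\Im\rho(F)>0$ and $\Im Z_C(F)\leq0$.

\begin{theo}[{\cite[Theorem~5.9]{Liu}}]
The pair $(\cT,\cF)$ is a torsion pair in $\cA_C$, and there is a stability condition $\sigma_C=(Z_C,\cP_C)$ on $X\times C$ with heart $\cP_C((0,1])=\langle\cT,\cF[1]\rangle$.
\end{theo}

This is the formulation of \cite[Theorem~4.1]{LMPSZ}, with the parameters $(s,t,\beta)$ used there equal to $(1,1,0)$.

\subsection{Proof of Proposition~\ref{prop:product}}

Fix $c\in C$, and let $\iota\colon X\to X\times C$ be the inclusion of the fiber over $c$.

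\begin{lemm}\label{lem:thick}
Suppose that $\Db(X)$ and $\Db(X\times C)$ carry bounded t-structures for which $\iota_*$ is t-exact. Then an object $G$ supported on $X\times\{c\}$ lies in the heart if and only if $p_*G$ does.
\end{lemm}

\begin{proof}
We may assume $G\neq0$, so that $p_*G\neq0$. A local parameter at $c$ defines a nilpotent endomorphism $z$ of $G$ with $\cone(z)\cong\iota_*\iota^*G$. Hence $\cone(p_*z)\cong\iota^*G$. These two cones have cohomology in the same degrees, as $\iota_*$ is t-exact and kills no nonzero object. Now apply Lemma~\ref{lem:nilpotent} to $z$ and $p_*z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
\eqref{P:fiber} If $G$ is supported on $X\times\{c\}$, then $\rho(G)=0$ and $Z_C(G)=Z(p_*G)$. In particular $\iota_*\cA\subset\cT$, so $\iota_*$ is t-exact for the hearts of $\sigma$ and $\sigma_C$.

Let $0\neq E\in\cP(\phi)$ with $\phi\in(0,1]$, and let $F\subset\iota_*E$ be the first HN factor. By Theorem~\ref{thm:LMPSZ}\eqref{L:res}, both $F$ and $\iota_*E/F$ are supported on $X\times\{c\}$. Lemma~\ref{lem:thick} shows that $p_*F$ is a subobject of $E$ in $\cA$. Thus $F$ has phase at most $\phi$, and $\iota_*E\in\cP_C(\phi)$.

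It follows that $\iota_*$ is t-exact for the hearts $\cP((\theta,\theta+1])$ and $\cP_C((\theta,\theta+1])$, for every $\theta\in\R$. Applying Lemma~\ref{lem:thick} for all $\theta\in[\phi-1,\phi)$ proves \eqref{P:fiber}.

\smallskip
\eqref{P:stable} We argue as in \cite[Proposition~2.18]{DV}. Let $E$ be stable of phase $\phi$. By Theorem~\ref{thm:LMPSZ}\eqref{L:inv}, the socle of $\iota_*E$ in $\cP_C(\phi)$ is invariant under $\Pic^0(C)$. By Theorem~\ref{thm:LMPSZ}\eqref{L:supp}, it is supported on finitely many fibers of $q$. A simple subobject $F\subset\iota_*E$ is an indecomposable summand of the socle, so it is supported on one fiber, which must be $X\times\{c\}$. By \eqref{P:fiber}, $p_*F$ is a nonzero subobject of $E$ in $\cP(\phi)$. Hence $p_*(\iota_*E/F)=0$, and $F=\iota_*E$.

\smallskip
\eqref{P:line} Let $0\neq E\in\cP(\phi)$ and $G=E\boxtimes\cO_C(l)$. Then $\rho(G)=Z(E)$ and $\delta(G)=lZ(E)$. Assume first that $0<\phi<1$, so that $G\in\cA_C$. We claim that
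\begin{equation}\label{eq:TF}
G\in\cT\ \text{ if }\phi>\alpha(l),\qquad G\in\cF\ \text{ if }\phi\leq\alpha(l).
\end{equation}
Consider an exact sequence $0\to F\to G\to Q\to0$ in $\cA_C$ with $F\neq0$.

Choose a line bundle $N$ of degree $g_C-1-l$ such that $N(l)$ has no cohomology. By the dual of Lemma~\ref{lem:resolution}, $N$ is a summand of a complex in degrees $[0,1]$ whose terms are sums of arbitrarily high powers of $\cO_C(1)$. Hence $p_*(F\otimes q^*N)$ and $p_*(Q\otimes q^*N)$ have $\cA$-cohomology only in degrees $0$ and $1$. Since $p_*(G\otimes q^*N)=0$, the second object is the shift of the first by $[1]$. Therefore $p_*(F\otimes q^*N)\in\cA[-1]$, and \eqref{eq:hilbert} gives
\begin{equation}\label{eq:degree}
\Im\delta(F)\leq l\,\Im\rho(F).
\end{equation}

For $n\gg0$, the object $F_n=p_*(F\otimes q^*\cO_C(n))$ is a subobject in $\cA$ of a sum of copies of $E$, so $F_n\in\cP((0,\phi])$. If $\Im\rho(F)=0$, then \eqref{eq:degree} gives $\Im Z(F_n)\leq0$. This forces $F_n=0$ for all $n\gg0$, contradicting $F\neq0$. So $\Im\rho(F)>0$, and $\rho(F)=\lim Z(F_n)/n$ has argument in $(0,\pi\phi]$. Combining this with \eqref{eq:degree}, we get
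\[
\frac{\Im Z_C(F)}{\Im\rho(F)}=\frac{\Im\delta(F)-\Re\rho(F)}{\Im\rho(F)}\leq\nu,
\qquad\text{where}\quad
\nu\coloneqq l-\cot(\pi\phi)=\frac{\Im Z_C(G)}{\Im\rho(G)} .
\]
By additivity, every quotient $Q$ of $G$ satisfies $\Im Z_C(Q)\geq\nu\Im\rho(Q)$. Since $\nu>0$ exactly when $\phi>\alpha(l)$, this proves \eqref{eq:TF}.

Now let $\phi$ be arbitrary, and let $\theta\in(\phi-1,\phi)$ be admissible. The stability conditions $(\sigma^\theta)_C$ and $(\sigma_C)^\theta$ both have central charge $u_\theta Z_C$, and they agree on all fibers of $q$ by \eqref{P:fiber}. They are therefore equal, by Theorem~\ref{thm:LMPSZ}\eqref{L:curve}. Applying \eqref{eq:TF} to $\sigma^\theta$ gives
\[
\phi^-_{\sigma_C}(G)>\theta\ \text{ if }\theta<\phi-\alpha(l),\qquad
\phi^+_{\sigma_C}(G)\leq\theta\ \text{ if }\theta\geq\phi-\alpha(l).
\]
We conclude by letting $\theta$ tend to $\phi-\alpha(l)$ from both sides.
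\end{proof}

\subsection{Bounding phases by pushforwards}

\begin{lemm}\label{lem:diagonal}
For every $\eps>0$ there is a finite set $\cV$ of line bundles on $T$ with the following property. Let $\sigma=(Z,\cP)$ be a rational stability condition on $X$, let $\phi\in\R$, and let $G\in\Db(X\times T)$ satisfy
\[
p_*(G\otimes q^*V)\in\cP([\phi-\eps,\phi+\eps])\quad\text{for all }V\in\cV .
\]
Then $G\in\cP_T([\phi-2\eps,\phi+2\eps])$.
\end{lemm}

\begin{proof}
Choose $l_0$ with $r\alpha(l_0)\leq\eps$. Apply Lemma~\ref{lem:resolution} to the structure sheaf $\cO_\Delta$ of the diagonal in $T\times T$ and to $H\boxtimes H$. Then tensor by $H^{-e}\boxtimes H^{e}$ with $e\gg0$, which does not change $\cO_\Delta$. This makes $\cO_\Delta$ a summand of a bounded complex $K'$ in degrees $\leq0$, whose terms are sums of line bundles $V\boxtimes H^l$ with $l\geq l_0$.

Since $\cO_\Delta^\vee\cong\Delta_*\omega_T^{-1}[-r]$, the sheaf $\cO_\Delta$ is also a summand of
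\[
K''\coloneqq K'^\vee\otimes(\omega_T\boxtimes\cO_T)[r].
\]
This complex lies in degrees $\geq-r$, and its terms are sums of line bundles $V\boxtimes H^{-l}$ with $l\geq l_0$. Let $\cV$ be the set of all $V$ occurring in $K'$ or $K''$.

Kernels on $T\times T$ act on $\Db(X\times T)$. The kernel $\cO_\Delta$ acts as the identity, and $V\boxtimes H^{\pm l}$ sends $G$ to $p_*(G\otimes q^*V)\boxtimes H^{\pm l}$. Using $K'$, we see that $G$ is a summand of an iterated extension of objects
\[
p_*(G\otimes q^*V)\boxtimes H^{l}[j],\qquad V\in\cV,\ l\geq l_0,\ j\geq0 .
\]
By Proposition~\ref{prop:product}\eqref{P:line}, their phases are at least $\phi-\eps-r\alpha(l)\geq\phi-2\eps$. Using $K''$, we see that $G$ is a summand of an iterated extension of objects
\[
p_*(G\otimes q^*V)\boxtimes H^{-l}[j],\qquad V\in\cV,\ l\geq l_0,\ j\leq r .
\]
Their phases are at most $\phi+\eps-r(1-\alpha(l))+r\leq\phi+2\eps$.
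\end{proof}

\section{Reconstruction from fibers over abelian varieties}\label{sec:reconstruction}

This section proves Theorem~\ref{thm:fibers}. Fix a morphism $a\colon X\to A$ to an abelian variety of dimension $g$. The theorem is trivial for $g=0$, so we assume $g\geq1$. Write $[m]$ for multiplication by $m$. A statement holds for \emph{sufficiently divisible} $m$ if it holds for all positive multiples of some positive integer. The key point is the following approximation result.

\begin{prop}\label{prop:approx}
There are a power $T=C^r$ of a smooth projective curve of positive genus, a morphism $s\colon T\to A$, and exact functors
\[
\Psi_m\colon\Db(X)\longrightarrow\Db_{\Gamma_m}(X\times T),\qquad m\geq1,
\]
with $\Gamma_m$ as in \eqref{eq:Gamma}, which kill no nonzero object and have the following property. For every rational stability condition $\sigma$ on $X$, every $0\neq E\in\Db(X)$, and every $\eps>0$, we have
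\[
\bigl|\phi^\pm_{\sigma_T}(\Psi_mE)-\phi^\pm_\sigma(E)\bigr|\leq2\eps
\]
for sufficiently divisible $m$.
\end{prop}

\subsection{Pushing forward along multiplication maps}

\begin{lemm}\label{lem:isogeny}
Let $\sigma=(Z,\cP)$ be a rational stability condition on $X$, let $E\in\cP(\phi)$, let $F$ be a vector bundle on $A$, and let $\eps>0$. For sufficiently divisible $m$,
\[
E\otimes a^*[m]_*F\in\cP([\phi-\eps,\phi+\eps]).
\]
\end{lemm}

\begin{proof}
We may assume $\eps<1$. We start with the lower bound. Pick an admissible $\theta\in(\phi-\eps,\phi)$ and put $\cA=\cP((\theta,\theta+1])$. Let $\cQ$ be the Poincar\'e bundle on $A\times\widehat A$, and let $\Phi\colon\Db(\widehat A)\to\Db(A)$ be the Fourier--Mukai equivalence it defines.

By Theorem~\ref{thm:LMPSZ}\eqref{L:inv}, the restriction of $p^*E\otimes(a\times\id)^*\cQ$ to every fiber of $X\times\widehat A\to\widehat A$ lies in $\cA$. Theorem~\ref{thm:AP} and base change then show that, for every ample line bundle $M$ on $\widehat A$,
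\begin{equation}\label{eq:serre}
E\otimes a^*\Phi(M^l)\in\cA\quad\text{for }l\gg0 .
\end{equation}

Let $L$ be a symmetric ample line bundle on $A$. By \cite[Theorem~2.2 and Proposition~3.11]{Muk}, we have $L^{-1}\cong\Phi(L')$ for a vector bundle $L'$ on $\widehat A$, and there is an isogeny $\varphi\colon A\to\widehat A$ with $\varphi^*L'\cong L^{\oplus h}$ for some $h$. Choose an isogeny $\psi\colon\widehat A\to A$ with $\varphi\circ\psi=[m_0]$ and $m_0>0$. The line bundle $M=\psi^*L$ is symmetric and ample, so $[m_0l]^*L'\cong(M^{l^2})^{\oplus h}$. Since $[m]_*\circ\Phi\cong\Phi\circ[m]^*$ \cite[(3.4)]{Muk}, we obtain
\[
[m_0l]_*L^{-1}\cong\Phi(M^{l^2})^{\oplus h}.
\]
By \eqref{eq:serre}, it follows that $E\otimes a^*[m]_*L^{-1}\in\cA$ for sufficiently divisible $m$.

By Lemma~\ref{lem:resolution}, $F$ is a summand of a bounded complex in degrees $\leq0$ whose terms are finite sums of such bundles $L^{-1}$. Thus $E\otimes a^*[m]_*F\in\cP((\theta,\infty))$ for sufficiently divisible $m$.

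For the upper bound, define a rational stability condition $\sigma^\vee$ by
\[
Z^\vee(G)=\overline{Z(G^\vee)},\qquad\cP^\vee(\phi')=\{G\mid G^\vee\in\cP(-\phi')\}.
\]
The morphism $[m]$ is finite and flat with trivial relative dualizing sheaf, so $([m]_*F)^\vee\cong[m]_*(F^\vee)$. The upper bound for $(\sigma,E,F)$ is therefore the lower bound for $(\sigma^\vee,E^\vee,F^\vee)$.
\end{proof}

\subsection{Covers contained in products of curves}

The next lemma uses a standard slicing argument; compare \cite{KV}.

\begin{lemm}\label{lem:cover}
There are a smooth projective curve $C$ of positive genus, a morphism $s\colon C^r\to A$ for some $r\geq1$, and a closed subscheme $W\subset C^r$ which is finite, flat, and surjective over $A$.
\end{lemm}

\begin{proof}
Choose $C$ with a surjective homomorphism $\Jac(C)\to A$ \cite[Theorem~10.1]{Mil}, and take $r\geq2g_C-1$. Let $s$ be the composition
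\[
C^r\longrightarrow\Sym^rC\longrightarrow\Jac(C)\longrightarrow A .
\]
The first map is finite and the second is a projective bundle, so all fibers of $s$ have dimension $r-g$. Fix a projective embedding of $C^r$, and let $\Pi$ be the space of forms of degree $g$ on the ambient projective space.

Suppose that all fibers $W'_y$ of a closed subscheme $W'\subset C^r$ have dimension $e\geq1$. Any $g+1$ distinct points impose independent conditions on $\Pi$. Hence the forms vanishing on a given $e$-dimensional component of $W'_y$ have codimension at least $g+1$. The closed set
\[
\{(y,h)\in A\times\Pi\mid\dim(W'_y\cap\{h=0\})\geq e\}
\]
therefore has dimension less than $\dim\Pi$. So a general $h$ cuts every fiber of $W'$ down to dimension $e-1$.

Starting from $C^r$ and repeating this $r-g$ times, we obtain a subscheme $W$ which is finite and surjective over $A$. It is locally cut out by $r-g$ equations and has dimension $g$. Hence it is Cohen--Macaulay of pure dimension $g$, and thus flat over the smooth variety $A$.
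\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Take $T=C^r$, $s$, and $W$ from Lemma~\ref{lem:cover}. Let $W_m$ be the fiber product of $a\colon X\to A$ and $[m]\circ s\colon W\to A$. It comes with a closed embedding $j_m\colon W_m\to X\times T$, with image in $\Gamma_m$, and a finite flat surjection $\pi_m\colon W_m\to X$. Define
\[
\Psi_m\coloneqq j_{m*}\pi_m^* .
\]
This functor kills no nonzero object. For a line bundle $V$ on $T$, the sheaf $F_V=s_*(V|_W)$ is a vector bundle on $A$ which does not depend on $m$. The projection formula and base change give
\[
p_*(\Psi_mE\otimes q^*V)\cong E\otimes a^*[m]_*F_V .
\]

Suppose that $E\in\cP(\phi)$. Let $\cV$ be the finite set of Lemma~\ref{lem:diagonal}, and apply Lemma~\ref{lem:isogeny} to each $F_V$ with $V\in\cV$. We find that $\Psi_mE\in\cP_T([\phi-2\eps,\phi+2\eps])$ for sufficiently divisible $m$.

In general, let $E_1,\dots,E_n$ be the HN factors of $E$, with phases $\phi_1>\dots>\phi_n$. We may shrink $\eps$ so that the intervals $[\phi_j-2\eps,\phi_j+2\eps]$ are disjoint. For sufficiently divisible $m$, the HN filtrations of the nonzero objects $\Psi_mE_j$ then concatenate to the HN filtration of $\Psi_mE$. This gives the estimate.
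\end{proof}

\subsection{Proof of Theorem~\ref{thm:fibers}}

Assume first that $Z$ is rational, and take $T$, $s$, and $\Psi_m$ from Proposition~\ref{prop:approx}. The stability conditions $\sigma_{1,T}$ and $\sigma_{2,T}$ have the same central charge. Fix $m\geq1$. For $0\leq j\leq r$ and points $c_1,\dots,c_j\in C$, put
\[
\Gamma_m(c_1,\dots,c_j)\coloneqq\Gamma_m\cap\bigl(X\times\{(c_1,\dots,c_j)\}\times C^{r-j}\bigr).
\]
The set $\Gamma_m$ is a fiber of the morphism $X\times T\to A$ given by $(x,t)\mapsto a(x)-m\cdot s(t)$. By repeated use of Theorem~\ref{thm:LMPSZ}\eqref{L:res}, both stability conditions restrict to all the sets $\Gamma_m(c_1,\dots,c_j)$.

For $j=r$ and $t=(c_1,\dots,c_r)$, this set is $a^{-1}(m\cdot s(t))\times\{t\}$. An object $G$ supported there lies in $\cP_{1,T}(\phi)$ if and only if $p_*G\in\cP_1(\phi)$, by Proposition~\ref{prop:product}\eqref{P:fiber}, and likewise for $\sigma_2$. As $p_*G$ is supported on a fiber of $a$, the hypothesis shows that $\sigma_{1,T}$ and $\sigma_{2,T}$ agree on $\Gamma_m(c_1,\dots,c_r)$. By Theorem~\ref{thm:LMPSZ}\eqref{L:curve} and descending induction on $j$, they agree on $\Gamma_m$. Hence
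\[
\phi^\pm_{\sigma_{1,T}}(\Psi_mE)=\phi^\pm_{\sigma_{2,T}}(\Psi_mE)
\]
for all $m$ and all $E\neq0$. Proposition~\ref{prop:approx} now gives $\phi^\pm_{\sigma_1}(E)=\phi^\pm_{\sigma_2}(E)$, so $\cP_1=\cP_2$.

For arbitrary $Z$, place $\sigma_1$ and $\sigma_2$ in a common stability manifold as in Section~\ref{subsec:rational}. The deformation theorem provides rational stability conditions $\sigma_1'$ and $\sigma_2'$, with a common central charge, such that $|\phi^\pm_{\sigma'_j}-\phi^\pm_{\sigma_j}|<1/4$ for $j=1,2$. All four stability conditions restrict to the fibers of $a$. On objects supported on a fiber we have $\phi^\pm_{\sigma_1}=\phi^\pm_{\sigma_2}$, and hence $|\phi^\pm_{\sigma'_1}-\phi^\pm_{\sigma'_2}|<1/2$. Lemma~\ref{lem:compare}, applied to $\Db_{a^{-1}(y)}(X)$, shows that $\sigma'_1$ and $\sigma'_2$ agree on every fiber.

By the rational case, $\sigma_1'=\sigma_2'$. Therefore $|\phi^\pm_{\sigma_1}-\phi^\pm_{\sigma_2}|<1/2$ on all of $\Db(X)$, and Lemma~\ref{lem:compare} gives $\sigma_1=\sigma_2$. \qed

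\section{Geometric stability conditions}\label{sec:geometric}

We now prove Theorem~\ref{thm:main} in a form that can be iterated. Say that a smooth projective variety has \emph{property $(\mathrm U)$} if any two geometric stability conditions on it with the same central charge and the same phase of points have the same slicing.

\begin{theo}\label{thm:precise}
Let $f\colon X\to B$ be a morphism of smooth projective varieties, where $B$ has finite Albanese morphism. Assume that every fiber $F$ of $f$ satisfies one of the following conditions:
\begin{enumerate}
\item $\dim F\leq2$;
\item $f$ is smooth along $F$, and $F$ is a variety with property $(\mathrm U)$.
\end{enumerate}
Then $X$ has property $(\mathrm U)$.
\end{theo}

Throughout this section, $\sigma_1=(Z,\cP_1)$ and $\sigma_2=(Z,\cP_2)$ are geometric stability conditions on $X$ with the same phase of points. After rotating both, we assume that this phase is $1$. We write $\rD^{\leq m}$ and $\rD^{\geq m}$ for the standard t-structure.

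\subsection{Supports of dimension at most two}

\begin{lemm}\label{lem:dim2}
If $\sigma_1$ and $\sigma_2$ restrict to a closed subset $F\subset X$ of dimension at most $2$, then they agree on $F$.
\end{lemm}

\begin{proof}
Let $\cP$ be either slicing. We claim that
\begin{equation}\label{eq:amplitude}
\cP((0,1])\cap\Db_F(X)\subset\rD^{\geq-1}\cap\rD^{\leq0}.
\end{equation}
It suffices to consider $E\in\cP(\phi)\cap\Db_F(X)$ with $\phi\in(0,1]$. If $\Hom(k(x),E)\neq0$, then $\phi=1$ and $x\in F$. In this case $k(x)$ is a subobject of $E$ in $\cP(1)$, and the quotient is supported on $F$. By induction on the length of $E$, we may thus assume that $\Hom(k(x),E)=0$ for all $x\in X$. Comparing phases, we then have
\[
\Hom(E,k(x)[j])=0\ \text{ for }j<0,\qquad\Hom(k(x),E[j])=0\ \text{ for }j\leq0 .
\]
The first vanishing says that $E\in\rD^{\leq0}$.

Let $\DD=(-)^\vee[\dim X]$, so that $\DD k(x)\cong k(x)$. The second vanishing says that $\DD E\in\rD^{\leq-1}$. If $G$ is a coherent sheaf supported on $F$, then $\mathscr{E}xt^j(G,\cO_X)=0$ for $j<\dim X-2$, and so $\DD G\in\rD^{\geq-2}$. Applying this to the cohomology sheaves of $\DD E$ gives $E\cong\DD\DD E\in\rD^{\geq-1}$. This proves \eqref{eq:amplitude}.

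Now let $0\neq E\in\cP_2((0,1])\cap\Db_F(X)$. Its first and last HN factors $E'$ and $E''$ with respect to $\sigma_1$ are supported on $F$, and the maps $E'\to E$ and $E\to E''$ are nonzero. By \eqref{eq:amplitude}, if $E'$ had phase $>2$ it would lie in $\rD^{\leq-2}$, and if $E''$ had phase $\leq-1$ it would lie in $\rD^{\geq1}$. Both are impossible, since $E\in\rD^{\geq-1}\cap\rD^{\leq0}$. Thus $E\in\cP_1((-1,2])$, and Lemma~\ref{lem:compare} applies on $\Db_F(X)$.
\end{proof}

\subsection{Smooth fibers}

For smooth fibers we pass from $\Db_F(X)$ to $\Db(F)$; for fibers that are curves, compare \cite[Section~3]{DV}.

\begin{lemm}\label{lem:smooth}
Let $F$ be a fiber of a morphism $f\colon X\to B$ of smooth projective varieties. Assume that $f$ is smooth along $F$ and that $F$ is a variety with property $(\mathrm U)$. If $\sigma_1$ and $\sigma_2$ restrict to $F$, then they agree on $F$.
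\end{lemm}

\begin{proof}
Let $\iota\colon F\to X$ be the inclusion, and let $\sigma=(Z,\cP)$ be either stability condition. Near $F$, the sheaf $\iota_*\cO_F$ is resolved by the Koszul complex of local parameters $z_1,\dots,z_e$ on $B$.

Let $E\in\cP(\phi)$ with $E\otimes\iota_*\cO_F\neq0$, and let $Q$ be the last HN factor of this tensor product. Then $Q$ is supported on $F$, and $\Hom(E,Q\otimes(\iota_*\cO_F)^\vee)\neq0$. The Koszul complex exhibits $Q\otimes(\iota_*\cO_F)^\vee$ as an iterated extension of objects $Q[-j]$ with $j\geq0$. So $Q$ has phase at least $\phi$, which shows that
\[
\cP(\phi)\otimes\iota_*\cO_F\subset\cP([\phi,\infty))\quad\text{for all }\phi\in\R .
\]
Under this condition, \cite[Corollary~2.2.2]{Pol} provides a stability condition $\sigma_F$ on $\Db(F)$ with central charge $Z\circ\iota_*$ and slicing $\cP_F(\phi)=\{G\mid\iota_*G\in\cP(\phi)\}$. It is numerical by adjunction, and it inherits the support property. Skyscraper sheaves are $\sigma_F$-stable of phase $1$, because $\iota_*\colon\cP_F(1)\to\cP(1)$ is exact and kills no nonzero object. Property $(\mathrm U)$ gives $\sigma_{1,F}=\sigma_{2,F}$.

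For $0\neq G\in\Db_F(X)$, the object $\iota_*\iota^*G$ is obtained from $G$ by taking successive cones of the nilpotent endomorphisms $z_1,\dots,z_e$. By Lemma~\ref{lem:nilpotent},
\[
\phi^-_\sigma(G)=\phi^-_\sigma(\iota_*\iota^*G)=\phi^-_{\sigma_F}(\iota^*G).
\]
Hence $\phi^-_{\sigma_1}=\phi^-_{\sigma_2}$ on $\Db_F(X)$. The function $\phi^-$ determines all the t-structures attached to a slicing, and therefore the slicing itself.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:precise} and~\ref{thm:main}}

Let $a\colon X\to A$ be the composition of $f$ with the Albanese morphism of $B$. Each fiber $a^{-1}(y)$ is a finite disjoint union of fibers $F$ of $f$, so $\Db_{a^{-1}(y)}(X)$ is the orthogonal sum of the categories $\Db_F(X)$. By Theorem~\ref{thm:LMPSZ}\eqref{L:res}, both stability conditions restrict to $a^{-1}(y)$, and hence to each $F$. They agree on each $F$ by Lemmas~\ref{lem:dim2} and~\ref{lem:smooth}. Thus they agree on all fibers of $a$, and $\sigma_1=\sigma_2$ by Theorem~\ref{thm:fibers}. This proves Theorem~\ref{thm:precise}.

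Theorem~\ref{thm:main} is the case where $f$ is the Albanese morphism of $X$. \qed

\begin{exam}
Let $X=X_n\to\dots\to X_1\to X_0=\operatorname{Spec}k$ be a tower of smooth morphisms of projective varieties, whose fibers are varieties with finite Albanese morphism. Applying Theorem~\ref{thm:precise} to $X\to X_1$ shows, by induction on $n$, that $X$ has property $(\mathrm U)$.
\end{exam}

\section{Non-uniqueness on projective spaces}\label{sec:sharp}

It remains to prove Theorem~\ref{thm:sharp}. On a $d$-fold, the stability of points confines the phase of a stable vector bundle to an open interval of length $d$. For $d\geq3$ this leaves room for two phases differing by $2$, which the central charge cannot distinguish. We realize this with exceptional bundles of small mass.

\subsection{Mutations of exceptional bundles}

For an exceptional object $F$, we normalize mutations as
\[
R_FG=\cone\bigl(G\to\RHom(G,F)^*\otimes F\bigr),\qquad
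L_FG=\cone\bigl(\RHom(F,G)\otimes F\to G\bigr)[-1].
\]
We use the following facts from \cite{Bon}. If $\RHom(F,G)=0$, then $L_FR_FG\cong G$. If $(E_0,\dots,E_d)$ is a full exceptional collection on $\PP^d$, then replacing $(E_j,E_{j+1})$ by $(E_{j+1},R_{E_{j+1}}E_j)$ gives another one, and
\begin{equation}\label{eq:helix}
R_{E_d}\cdots R_{E_1}E_0\cong E_0\otimes\omega^{-1}_{\PP^d}.
\end{equation}
The next lemma is classical as well (see \cite{Bon}). We recall the argument, which works in any characteristic.

\begin{lemm}\label{lem:bundles}
If $E_0,\dots,E_d$ are vector bundles, then so is each $R_{E_{j+1}}E_j$.
\end{lemm}

\begin{proof}
By \eqref{eq:helix}, the collection $(E_1,\dots,E_d,E_0\otimes\omega_{\PP^d}^{-1})$ is again full and exceptional, so we may assume $j=0$. The object $G=R_{E_1}E_0$ lies in $\rD^{\leq0}$ by its definition. On the other hand, \eqref{eq:helix} gives
\[
G\cong L_{E_2}\cdots L_{E_d}(E_0\otimes\omega^{-1}_{\PP^d}).
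\]
Left mutation through a vector bundle preserves the property of having Tor-amplitude in $[0,\infty)$. Thus $G$ has Tor-amplitude $[0,0]$.
\end{proof}

For such a collection of vector bundles, put $S_j=E_j[d-j]$. Then $\Hom(S_j,S_{j'}[l])=0$ for $j\neq j'$ and $l\leq0$. By \cite[Lemmas~3.14 and~3.16]{Mac07}, the extension closure $\cB$ of the $S_j$ is the heart of a bounded t-structure. It has finite length, and its simple objects are the $S_j$.

\begin{lemm}\label{lem:algebraic}
Assume that $E_0=\cO(-d)$. Let $Z\colon\rK_0(\PP^d)\to\CC$ satisfy $Z(S_0)=-1$ and $Z(S_j)\in i\R_{>0}$ for $j\geq1$. Then $(Z,\cB)$ is a geometric stability condition with respect to $\rK_0(\PP^d)$, and the phase of points lies in $(0,1]$.
\end{lemm}

\begin{proof}
HN filtrations exist because $\cB$ has finite length. The support property holds because the classes of the $S_j$ form a basis of $\rK_0(\PP^d)$, and their central charges are nonzero and lie in one closed quadrant.

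Since $E_j$ is a vector bundle, $\Hom(S_j,k(x)[l])$ is nonzero only for $l=d-j$, and $\Hom(k(x),S_j[l])$ is nonzero only for $l=j$. Both vanish for $l<0$, so $k(x)\in\cB$. Moreover, $S_0$ is the only simple quotient of $k(x)$.

We have $\chi(S_j,S_0)=0$ for $j\geq1$. Hence the multiplicity of $S_0$ in a composition series of $k(x)$ is $\chi(k(x),S_0)=1$. A proper nonzero subobject of $k(x)$ therefore has no composition factor $S_0$, and so has phase $1/2$. Since $\Re Z(k(x))=-1$, the phase of $k(x)$ is greater than $1/2$. Thus $k(x)$ is stable. Its phase depends only on its class, which is independent of $x$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

\eqref{sharp1} Define
\[
U_0=\cO(-1),\qquad U_1=\cO,\qquad U_{l+1}=R_{U_l}U_{l-1},\qquad V_l=R_{U_l}\cO(-2).
\]
Start from Beilinson's collection $(\cO(-d),\dots,\cO)$, mutate the last pair $l$ times, and then move $\cO(-2)$ one step to the right. By Lemma~\ref{lem:bundles}, the result
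\[
\bigl(\cO(-d),\dots,\cO(-3),\ U_l,\ V_l,\ U_{l+1}\bigr)
\]
is a full exceptional collection of vector bundles for every $l\geq0$. It begins with $\cO(-d)$ because $d\geq3$. The associated heart $\cB_l$ has simple objects
\[
\cO(-d)[d],\ \dots,\ \cO(-3)[3],\quad U_l[2],\quad V_l[1],\quad U_{l+1}.
\]

By induction, $\chi(U_l,U_{l+1})=d+1$ for all $l$. With $h_l=\chi(\cO(-2),U_l)$, we therefore have
\begin{equation}\label{eq:recursion}
[U_{l+1}]=(d+1)[U_l]-[U_{l-1}],\qquad[V_l]=h_l[U_l]-[\cO(-2)].
\end{equation}
Let $\lambda>1$ be defined by $\lambda+\lambda^{-1}=d+1$. The integers $h_l$ satisfy the same recursion as the classes $[U_l]$, so the sequence $h_l\lambda^{-l}$ is bounded. Choose a rational number $\eps>0$ with $\eps h_l\lambda^{-l}<1$ for all $l\geq0$. Define $Z$ on Beilinson's basis by
\begin{gather*}
Z(\cO(-d)[d])=-1,\qquad Z(\cO(-j)[j])=i\quad(2\leq j\leq d-1),\\
Z(\cO(-1))=i\eps,\qquad Z(\cO)=i\eps\lambda^{-1}.
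\end{gather*}
Then \eqref{eq:recursion} gives
\[
Z(U_l)=Z(U_l[2])=i\eps\lambda^{-l},\qquad Z(V_l[1])=i\,(1-\eps h_l\lambda^{-l}).
\]
All these numbers lie in $i\R_{>0}$. By Lemma~\ref{lem:algebraic}, $\sigma_l=(Z,\cB_l)$ is a geometric stability condition for every $l\geq0$. The phase of points is the element of $(0,1]$ determined by $Z(k(x))$, so it does not depend on $l$.

Finally, $U_{l+1}$ is the only simple object of $\cB_l$ which is a sheaf, and the numbers $Z(U_{l+1})$ are pairwise distinct. So the $\sigma_l$ are pairwise distinct.

\smallskip
\eqref{sharp2} In the definition of $Z(\cO)$, replace $\lambda^{-1}$ by a rational number close enough to it that the hypotheses of Lemma~\ref{lem:algebraic} still hold for $\cB_0,\dots,\cB_{N-1}$. This gives $N$ distinct rational geometric stability conditions on $\PP^d$ with the same central charge and the same phase of points. Apply Proposition~\ref{prop:product} to each of them, with $T=C^r$. The resulting stability conditions on $\PP^d\times C^r$ share a central charge. By parts \eqref{P:fiber} and \eqref{P:stable} of that proposition, they are pairwise distinct and geometric, with a common phase of points. \qed

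\begin{thebibliography}{99}

\bibitem{AP} D.~Abramovich and A.~Polishchuk, \emph{Sheaves of t-structures and valuative criteria for stable complexes}, J. Reine Angew. Math. \textbf{590} (2006), 89--130.

\bibitem{BLMNPS} A.~Bayer, M.~Lahoz, E.~Macr\`i, H.~Nuer, A.~Perry, and P.~Stellari, \emph{Stability conditions in families}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{133} (2021), 157--325.

\bibitem{BMS} A.~Bayer, E.~Macr\`i, and P.~Stellari, \emph{The space of stability conditions on abelian threefolds, and on some Calabi--Yau threefolds}, Invent. Math. \textbf{206} (2016), 869--933.

\bibitem{Bon} A.~I.~Bondal, \emph{Representations of associative algebras and coherent sheaves}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{53} (1989), 25--44.

\bibitem{Bri07} T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. (2) \textbf{166} (2007), 317--345.

\bibitem{Bri08} T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. \textbf{141} (2008), 241--291.

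\bibitem{Dell} H.~Dell, \emph{Stability conditions on free abelian quotients}, arXiv:2307.00815.

\bibitem{DV} U.~Dutta and N.~Vilches, \emph{Contractibility of stability manifolds of surfaces fibered over curves of positive genus}, arXiv:2612.23461.

\bibitem{FLZ} L.~Fu, C.~Li, and X.~Zhao, \emph{Stability manifolds of varieties with finite Albanese morphisms}, Trans. Amer. Math. Soc. \textbf{375} (2022), 5669--5690.

\bibitem{KV} A.~Kresch and A.~Vistoli, \emph{On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. \textbf{36} (2004), 188--192.

\bibitem{Li25} C.~Li, \emph{A real reduction of the manifold of Bridgeland stability conditions}, arXiv:2506.21995.

\bibitem{Li26} C.~Li, \emph{A remark on stability conditions on smooth projective varieties}, arXiv:2601.22994.

\bibitem{LLL} C.~Li, Z.~Liu, Z.~Liu, E.~Macr\`i, A.~Perry, P.~Stellari, and X.~Zhao, \emph{Stability conditions and moduli spaces on projective families}, arXiv:2607.28411.

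\bibitem{LMPSZ} C.~Li, E.~Macr\`i, A.~Perry, P.~Stellari, and X.~Zhao, \emph{Stability conditions on products of curves and Hilbert schemes of surfaces}, arXiv preprint, December 2025.

\bibitem{Liu} Y.~Liu, \emph{Stability conditions on product varieties}, J. Reine Angew. Math. \textbf{770} (2021), 135--157.

\bibitem{Mac07} E.~Macr\`i, \emph{Stability conditions on curves}, Math. Res. Lett. \textbf{14} (2007), 657--672.

\bibitem{Mil} J.~S.~Milne, \emph{Jacobian varieties}, in: Arithmetic Geometry, Springer, New York, 1986, 167--212.

\bibitem{Muk} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem{OY} G.~Ouchi and T.~Yoshida, \emph{Disconnectedness of stability manifolds and their geometric loci, and separation of braid orbits of semiorthogonal decompositions}, arXiv:2610.41344.

\bibitem{Pol} A.~Polishchuk, \emph{Constant families of t-structures on derived categories of coherent sheaves}, Mosc. Math. J. \textbf{7} (2007), 109--134.

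\end{thebibliography}

\end{document}
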